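\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}[section]

\newcommand{\OS}[1]{$O\mid p_{ij}=1\mid #1$}
\newcommand{\OSr}[1]{$O\mid r_j,p_{ij}=1\mid #1$}
\newcommand{\PP}[1]{$P\mid \mathrm{pmtn},p_j=p\mid #1$}
\newcommand{\PPr}[1]{$P\mid \mathrm{pmtn},r_j,p_j=p\mid #1$}
\newcommand{\WS}{\textsc{Window Sum}}
\newcommand{\TP}{\textsc{3-Partition}}
\newcommand{\val}{\operatorname{val}}

\title{Minimizing Weighted Tardy Jobs and Weighted Tardiness\\ in Unit-Time Open Shops is Strongly NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a unit-time open shop, every job spends one time unit on each of $m$ machines, in any order. We show that when $m$ is part of the input, it is strongly NP-hard to minimize the weighted number of tardy jobs, and also to minimize the total weighted tardiness. With release dates, the same holds for the unweighted total tardiness and for the total weighted completion time. Together with earlier results, this determines the complexity of the unit-time open shop for all eight standard objectives, with and without release dates. The hardness results carry over to preemptive scheduling of equal-length jobs on identical machines.
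\end{abstract}

\section{Introduction}

An instance of the \emph{unit-time open shop} consists of $m$ machines and a set of jobs. Each job has $m$ operations of length one, one for each machine, which may be processed in any order. A machine handles at most one operation at a time, and two operations of the same job may not overlap. Job~$j$ has an integer \emph{release date} $r_j\ge 0$, before which it cannot start, an integer \emph{due date} $d_j$, and a positive integer \emph{weight} $w_j$. Its \emph{completion time} $C_j$ is the time at which its last operation ends, and its \emph{tardiness} is $T_j=\max\{0,C_j-d_j\}$. The job is \emph{tardy}, and $U_j=1$, if $T_j>0$. Otherwise it is \emph{early}, and $U_j=0$. In the three-field notation~\cite{GLLR79}, minimizing an objective~$\gamma$ is denoted by \OSr{\gamma}, or by \OS{\gamma} when all release dates are zero. The input lists all operations, so $m$ is at most the input size.

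With general processing times, even the makespan of a three-machine open shop is NP-hard to minimize~\cite{GS76}. Unit times give a much better behaved model. It is the timetabling problem in which every class meets every teacher once, and its schedules are edge colorings of complete bipartite graphs. It is also equivalent to preemptively scheduling jobs of length~$m$ on $m$ identical machines~\cite{BJJ93}. Questions about it are therefore closely tied to the literature on equal-length jobs, see~\cite{BBKT04,KW11}.

\subsection{Complexity of unit-time open shops}

Liu and Bulfin~\cite{LB88} gave polynomial-time algorithms for the two unweighted sum objectives with due dates, $\sum U_j$ and $\sum T_j$. Brucker, Jurisch and Jurisch~\cite{BJJ93} studied the model systematically through its connection to parallel machines. The total completion time with release dates was later handled by Baptiste \emph{et al.}~\cite{BBCDKS07} with a linear program. On the negative side, Kravchenko~\cite{Kra00} showed that release dates make $\sum U_j$ hard.

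\begin{theorem}[\cite{BBCDKS07,BJJ93,Kra00,LB88}]
\label{thm:known}
\OS{\gamma} is solvable in polynomial time for $\gamma\in\{\sum w_jC_j,\sum U_j,\sum T_j\}$, and so is \OSr{\gamma} for $\gamma\in\{C_{\max},L_{\max},\sum C_j\}$. The problem \OSr{\sum U_j} is NP-hard.
\end{theorem}

The weighted versions of the two problems of Liu and Bulfin are missing from this list. Brucker, Jurisch, Tautenhahn and Werner~\cite{BJTW93} solved \OS{\sum w_jU_j} in polynomial time for each fixed~$m$ (see also~\cite{GW95}), and Baptiste~\cite{Bap03} extended this to release dates. These algorithms are not polynomial in~$m$.

The parallel machine problem \PP{\sum w_jU_j} is NP-hard in the ordinary sense~\cite{BK99}, and the same is true of \PPr{\sum T_j}~\cite{KW12}. Such results need a job length~$p$ that is written in binary, so they do not apply to open shops, where $p=m$. To the best of our knowledge, the following question has remained open (see the tables of Brucker and Knust~\cite{BK} for the classification of these models):
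\begin{quote}
Can \OS{\sum w_jU_j}, \OS{\sum w_jT_j} or \OSr{\sum T_j} be solved in time polynomial in the numbers of jobs and machines?
\end{quote}

\subsection{Our contribution}

We show that the answer is negative for all three problems, unless P${}={}$NP.

\begin{theorem}
\label{thm:main}
\OS{\sum w_jU_j} and \OS{\sum w_jT_j} are strongly NP-hard.
\end{theorem}

\begin{theorem}
\label{thm:release}
\OSr{\sum T_j} and \OSr{\sum w_jC_j} are strongly NP-hard.
\end{theorem}

The statement on $\sum w_jC_j$ is by far the easiest of the four, and its parallel machine counterpart is due to Leung and Young~\cite{LY90}. We include it so that every entry of Table~\ref{tab:overview} is determined.

\begin{table}[ht]
\centering
\begin{tabular}{c|l|l}
Objective & No release dates & Release dates\\ \hline
$C_{\max}$, $L_{\max}$, $\sum C_j$ & polynomial & polynomial\\
$\sum w_jC_j$ & polynomial & strongly NP-hard (Theorem~\ref{thm:release})\\
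$\sum U_j$ & polynomial & NP-hard\\
$\sum T_j$ & polynomial & strongly NP-hard (Theorem~\ref{thm:release})\\
$\sum w_jU_j$ & strongly NP-hard (Theorem~\ref{thm:main}) & strongly NP-hard (Theorem~\ref{thm:main})\\
$\sum w_jT_j$ & strongly NP-hard (Theorem~\ref{thm:main}) & strongly NP-hard (Theorem~\ref{thm:main})
\end{tabular}
\caption{Unit-time open shops with $m$ in the input. Unmarked entries come from Theorem~\ref{thm:known}.}
\label{tab:overview}
\end{table}

The open shop is the special case $p=m$ of the parallel machine model (Lemmas~\ref{lem:integral} and~\ref{lem:konig} below). We thus obtain the following corollary. For its first and third problems it strengthens the ordinary NP-hardness results of~\cite{BK99,KW12}. For the second we know of no earlier hardness result.

\begin{corollary}
\PP{\sum w_jU_j}, \PP{\sum w_jT_j} and \PPr{\sum T_j} are strongly NP-hard. In particular, none of them has a pseudo-polynomial algorithm or an FPTAS unless P${}={}$NP.
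\end{corollary}

\subsection{Technical overview}

Jobs of equal length can meet a sorted list of deadlines on $K$ machines exactly when every $K$ consecutive deadlines have a large enough sum. Write the list in rows of length~$K$. Two neighboring sums then differ by the difference of two vertically adjacent entries. So if we prescribe the values of some of these sums, we can copy information from one row to the next, and we can let adjacent columns exchange information. This suffices to run a sorting network. We formalize it as a problem called \WS{} and prove that it is strongly NP-hard.

To reduce \WS{} to scheduling, we must turn lower bounds on sums into equations. We let the objective function charge a positive combination of the relevant sums, so that a schedule meets the budget only if all of them are at their lower bounds. We must also restrict each entry to two values. For $\sum w_jU_j$ the value records which of two jobs is early. For $\sum w_jT_j$ the cost of each job is convex, and the value records which of two jobs finishes first.

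Total tardiness has no weights that could play this role, so it needs a different reduction. There we put a price on each time slot. By Lagrangian duality, a schedule meets the budget only if every job minimizes its own tardiness plus the price of its slots, and we can list these minimizers explicitly.

\subsection{Roadmap}

Section~\ref{sec:prelim} collects the facts about parallel machines that we need. Section~\ref{sec:ws} introduces \WS. The two parts of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:U} and~\ref{sec:T}, and Theorem~\ref{thm:release} is proved in Section~\ref{sec:release}.

\section{Preliminaries}
\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$ and $x^+=\max\{x,0\}$. \emph{Slot}~$t$ is the time interval from $t-1$ to~$t$. For integers $x\le y$, we identify $(x,y]$ with the set of slots $x+1,\dots,y$.

\subsection{Open shops and parallel machines}

A \emph{$(K,p)$-schedule} is a preemptive schedule of jobs of length~$p$ on $K$ identical machines. It is \emph{integral} if each job~$j$ runs in a set $A_j$ of $p$ whole slots. So an integral schedule is a family of $p$-element sets $A_j\subseteq\{r_j+1,r_j+2,\dots\}$ in which the \emph{load} of each slot, the number of sets containing it, is at most~$K$. The next two lemmas are standard (see~\cite{BBCDKS07} and~\cite{BJJ93}, respectively).

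\begin{lemma}
\label{lem:integral}
For each of the objectives $\sum w_jU_j$, $\sum w_jT_j$ and $\sum w_jC_j$, every $(K,p)$-schedule can be replaced by an integral one that costs no more.
\end{lemma}

\begin{proof}
Let $c_j=\lceil C_j\rceil$, and let $x_{jt}$ be the time that job~$j$ receives in slot~$t$. Then $x$ lies in the polytope given by $0\le x_{jt}\le 1$, $\sum_t x_{jt}=p$, $\sum_j x_{jt}\le K$, and $x_{jt}=0$ for $t\notin(r_j,c_j]$. This is a transportation polytope, so its vertices are integral schedules. At each vertex all jobs with $c_j\le d_j$ are early, which settles $\sum w_jU_j$. For a job with $c_j>d_j$, the expression $c_j-1-d_j+x_{jc_j}$ is at most $T_j$ in the given schedule and at least $T_j$ at any vertex. A vertex that minimizes the weighted sum of these expressions settles $\sum w_jT_j$. The objective $\sum w_jC_j$ is the case $d_j=0$.
\end{proof}

\begin{lemma}
\label{lem:konig}
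Every unit-time open shop schedule on $m$ machines yields an $(m,m)$-schedule with the same completion times. Conversely, every integral $(m,m)$-schedule yields an open shop schedule with the same completion times.
\end{lemma}

\begin{proof}
The first claim is immediate. For the second, join each job to its $m$ slots. This bipartite graph has maximum degree~$m$, so by K\H{o}nig's theorem it has a proper edge coloring with $m$ colors. Each job sees every color once, and we take the colors as machines.
\end{proof}

From now on all schedules are integral, and we identify the open shop with the case $K=p$.

\subsection{Feasible deadlines}

The next lemma is a form of the classical feasibility test for preemptive schedules~\cite{Horn74}, specialized to equal lengths (compare~\cite{BBKT04,BK99}).

\begin{lemma}
\label{lem:deadlines}
Let $p\le e_1\le\dots\le e_n$ be integers. Jobs released at time~$0$ have a $(K,p)$-schedule with $C_j\le e_j$ for all~$j$ if and only if
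$e_{h-K+1}+\dots+e_h\ge hp$ for all $h$ with $K\le h\le n$.
\end{lemma}

\begin{proof}
By the max-flow min-cut theorem, a schedule exists if and only if every set $S\subseteq[n]$ satisfies
\[
p|S|\le\sum_{t\ge1}\min\bigl\{K,\ |\{j\in S: e_j\ge t\}|\bigr\}.
\]
The right side is the sum of the $\min\{K,|S|\}$ largest deadlines in~$S$. Taking $S=[h]$ shows necessity. For sufficiency, sets with $|S|\le K$ satisfy the inequality because $e_1\ge p$. If $|S|>K$, let $g$ be the $K$th largest element of~$S$, and let $h=g+K-1$. Then $|S|\le h\le n$, and the right side is at least $e_g+\dots+e_h\ge hp$.
\end{proof}

Without release dates, it is enough to construct instances with $K\le p$.

\begin{lemma}
\label{lem:pad}
Consider an instance of $\sum w_jU_j$ or $\sum w_jT_j$ with $K\le p$, no release dates, and an integer budget~$\Gamma\ge0$. For each $i\in[\lceil(\max_j d_j+\Gamma)/p\rceil]$, add $p-K$ jobs with due date $ip$ and weight $\Gamma+1$. The new instance has a $(p,p)$-schedule of cost at most~$\Gamma$ if and only if the old one has a $(K,p)$-schedule of cost at most~$\Gamma$.
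\end{lemma}

\begin{proof}
The new jobs can all be early on $p-K$ machines of their own, which gives one direction. Now take a $(p,p)$-schedule of cost at most~$\Gamma$. All new jobs are early. Let $J$ be the set of early old jobs in the case of $\sum w_jU_j$, and the set of all old jobs in the case of $\sum w_jT_j$. The completion times $e_1\le e_2\le\cdots$ of~$J$ lie between $p$ and $\max_j d_j+\Gamma$.

Fix $h$ with $K\le h\le|J|$, and let $t=e_{h-K+1}$. By time~$t$, the new jobs have received at least $(p-K)t$ units in total. The first $h-K$ jobs of~$J$ are complete, and the $g$th job has received at least $p-(e_g-t)$ units for $h-K<g\le h$. Hence
\[
(p-K)t+hp+Kt-(e_{h-K+1}+\dots+e_h)\le pt .
\]
This is the condition of Lemma~\ref{lem:deadlines}, so $J$ can be completed by the same times on $K$ machines. The remaining old jobs, if any, are placed at the end.
\end{proof}

\subsection{The 3-partition problem}

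An instance of \TP{} consists of $n=3q$ positive integers $s_1,\dots,s_n$ with sum $qB$ and $B/4<s_i<B/2$. The question is whether $[n]$ can be split into $q$ sets, each of sum~$B$. Such sets are necessarily triples.

\begin{theorem}[\cite{HWW08}]
\label{thm:3p}
\TP{} is strongly NP-hard even if $s_1,\dots,s_n$ are pairwise distinct.
\end{theorem}

\section{The Window Sum Problem}
\label{sec:ws}

Let $N$ be a multiple of~$K$. For $v\in\mathbb Z^N$ and $K\le h\le N$, \emph{window}~$h$ is the index set $\{h-K+1,\dots,h\}$, and its sum is $W_h(v)=v_{h-K+1}+\dots+v_h$. Note that
\begin{equation}
\label{eq:diff}
W_h(v)-W_{h-1}(v)=v_h-v_{h-K}\qquad(h>K).
\end{equation}
We view $v$ as an array with $K$ columns, and write $(r,c)$ for the index $(r-1)K+c$.

\begin{definition}
An instance of \WS{} consists of a width~$K$, a multiple $N$ of~$K$, integers $a_1,\dots,a_N\ge0$ with $a_1=\dots=a_K=0$, a set $Z\subseteq\{K,\dots,N\}$ of \emph{tested} windows that contains $K,2K,\dots,N$, and an integer \emph{target} $b_h\ge0$ for each $h\in Z$. A \emph{solution} is a vector $u$ with $u_h\in\{0,a_h\}$ for all $h\in[N]$ and $W_h(u)=b_h$ for all $h\in Z$.
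\end{definition}

\subsection{Hardness}

\begin{lemma}
\label{lem:ws}
Deciding whether an instance of \WS{} has a solution is strongly NP-hard.
\end{lemma}

\begin{proof}
Take an instance of \TP{} with distinct integers, and let $K=nq$. List the \emph{labels} $\langle i,k\rangle\in[n]\times[q]$ sorted by~$i$, with ties broken by~$k$. Apply bubble sort until they are sorted by~$k$, with ties broken by~$i$. This gives a sequence of at most $K^2$ lists, in which consecutive lists differ by one swap of adjacent labels. Two labels with the same~$i$ are in the correct order from the start, so they are never swapped.

The array has a first row of zeros, then one row for each list, and a last row~$R$ of zeros. At the position of a label $\langle i,k\rangle$ we put $a_h=s_i$. The tested windows are the following.
\begin{itemize}
\item Window $(1,K)$ has target~$0$, and window $(2,iq)$ has target $s_1+\dots+s_i$ for each $i\in[n]$.
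\item Let $3\le r\le R-1$, and let row~$r$ arise by swapping columns $c_r$ and $c_r+1$. Every window $(r,c)$ with $c\ne c_r$ has target~$qB$.
\item Window $(R,kn)$ has target $(q-k)B$ for each $k\in[q]$.
\end{itemize}
Given $u$ with $u_h\in\{0,a_h\}$, call a label \emph{active} in a row if its entry there is nonzero. The tests in row~2 say that exactly one label $\langle i,k\rangle$ is active for each~$i$. In particular, row~2 has sum~$qB$.

Suppose that row $r-1$ has sum~$qB$, where $3\le r\le R-1$. The tests in row~$r$ then say that the two rows have the same prefix sums, except possibly for the prefix of length~$c_r$. Equivalently, the rows agree outside columns $c_r$ and $c_r+1$, and they have the same sum on these two columns. The two swapped labels carry numbers $s_i\ne s_{i'}$, so $0$, $s_i$, $s_{i'}$ and $s_i+s_{i'}$ are all different. Thus the tests hold exactly when the same labels are active in both rows.

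Finally, the tests in row~$R$ say that for each~$k$, the active labels $\langle i,k\rangle$ in row $R-1$ have total value~$B$. So solutions correspond to partitions, where $i$ is in the $k$th set if $\langle i,k\rangle$ is active. All entries and targets are at most~$qB$, and the lemma follows from Theorem~\ref{thm:3p}.
\end{proof}

\begin{example}
Suppose that two adjacent columns carry the numbers $5,7$ in one row and $7,5$ in the next. If their entries are $5,0$ in the first of these rows, then they must be $0,5$ in the second. The two choices have crossed each other, although only their sum was tested.
\end{example}

\subsection{From windows to deadlines}
\label{sec:layout}

Suppose that an integer $b_h$ is given for every window $h\in\{K,\dots,N\}$. Define $z\in\mathbb Z^N$ by $z_h=0$ for $h<K$, by $z_K=-b_K$, and by $z_h=z_{h-K}+b_{h-1}-b_h$ for $h>K$. By~\eqref{eq:diff} we have $W_h(z)=-b_h$ for all windows, and $|z_h|\le 2N\max_g|b_g|$. For an even integer~$\Delta>0$, put
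\begin{equation}
\label{eq:tau}
p=K\Delta,\qquad t_0=\tfrac32p,\qquad \tau_h=t_0+(h-\tfrac12)\Delta+z_h .
\end{equation}
We call $\tau_h$ the \emph{nominal time} of entry~$h$. Summing over a window gives
\begin{equation}
\label{eq:nominal}
W_h(\tau)=(K+h)p-b_h\qquad(K\le h\le N).
\end{equation}

\begin{lemma}
\label{lem:layout}
Let $\tau\in\mathbb Z^N$ be any vector that satisfies~\eqref{eq:nominal}. Let $e=\tau+v$ be an integer vector with $t_0\le e_1\le\dots\le e_N$. Consider $K$ jobs with deadline $t_0$ and $N$ jobs with deadlines $e_1,\dots,e_N$. If some $(K,p)$-schedule meets all deadlines, then $W_h(v)\ge b_h$ for all windows~$h$. The converse holds provided that $e_K\le t_0+p$.
\end{lemma}

\begin{proof}
Deadline $e_h$ has position $K+h$ in the sorted list. For $h\ge K$, the condition of Lemma~\ref{lem:deadlines} at this position is $W_h(e)\ge(K+h)p$, which is $W_h(v)\ge b_h$. For $0\le h<K$ it is $(K-h)t_0+e_1+\dots+e_h\ge(K+h)p$. If $e_K\le t_0+p$, the left side is at least $W_K(e)-(K-h)p$, so this condition follows from $W_K(e)\ge2Kp$.
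\end{proof}

In both reductions below, the $K$ jobs with due date $t_0$ are called \emph{starters}.

\section{Weighted Number of Tardy Jobs}
\label{sec:U}

Fix an instance of \WS. Set $b_h=0$ for the untested windows, and define $z$ as in Section~\ref{sec:layout}. Let
\[
L=\max_h(|z_h|+a_h)+1,\qquad \Delta=4NL+2,
\]
and define $p$, $t_0$ and $\tau$ by~\eqref{eq:tau}. We use $K$ machines.

\subsection{Choice gadget}

Each entry $h>K$ is represented by two jobs $x_h$ and $\bar x_h$. Their weights have a high-order part, which forces exactly one of the two to be early, and a low-order part, which rewards the tighter due date. Pairs of this kind are used by Heeger and Hermelin~\cite{HH24} on a single machine. Their high-order parts decrease geometrically from pair to pair. Ours must be polynomially bounded, and we obtain them by adding up capacity constraints. For $K<k\le N$ and $h\in[N]$, let
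\[
\rho_k(h)=\min\{2K,\ (2(k-h)+1)^+\},\qquad \gamma_h=\sum_{k=K+1}^N\rho_k(h).
\]
Thus $\rho_k(k)=1$, and $\rho_k(h)=0$ for $h>k$. Let $\lambda_h$ be the number of tested windows that contain~$h$, and let
\[
M=1+\sum_{h\in Z}b_h,\qquad \Gamma=M\sum_{h>K}\gamma_h+\sum_{h\in Z}b_h .
\]
The budget is~$\Gamma$, and the jobs are listed in Table~\ref{tab:U}.

\begin{table}[ht]
\centering
\begin{tabular}{l|c|c}
Job & Due date & Weight\\ \hline
$K$ starters & $t_0$ & $\Gamma+1$\\
one job for each entry $h\le K$ & $\tau_h$ & $\Gamma+1$\\
$x_h$ for each entry $h>K$ & $\tau_h+a_h$ & $M\gamma_h$\\
$\bar x_h$ for each entry $h>K$ & $\tau_h$ & $M\gamma_h+\lambda_ha_h$
\end{tabular}
\caption{The instance for $\sum w_jU_j$.}
\label{tab:U}
\end{table}

\begin{lemma}
\label{lem:one}
In a $(K,p)$-schedule of cost at most~$\Gamma$, all jobs of weight $\Gamma+1$ are early, and exactly one of $x_h$ and $\bar x_h$ is early for each $h>K$.
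\end{lemma}

\begin{proof}
The first claim is clear. Let $n_h$ be the number of early jobs of entry~$h$, so $n_h=1$ for $h\le K$. Fix $k$ with $K<k\le N$, and let $t=t_0+(k-K)\Delta$. By time~$t$, an early job with due date~$d$ has received at least $\min\{p,(t-d+p)^+\}$ units. This is $p$ for a starter. A job of entry~$h$ has its due date within $L$ of $t_0+(h-\frac12)\Delta$, so for such a job it is at least $\frac\Delta2\rho_k(h)-L$. Therefore
\[
Kp+\frac\Delta2\sum_h n_h\rho_k(h)-2NL\le Kt .
\]
On the other hand, $\sum_h\rho_k(h)=K^2+2K(k-K)$, which gives $Kt=Kp+\frac\Delta2\sum_h\rho_k(h)$. Since $2NL<\Delta/2$, the integer
\[
\delta_k=\sum_{h>K}(1-n_h)\rho_k(h)
\]
is nonnegative. The cost of the schedule is at least
\[
M\sum_{h>K}(2-n_h)\gamma_h=M\sum_{h>K}\gamma_h+M\sum_{k>K}\delta_k .
\]
By the choice of~$M$, this exceeds $\Gamma$ unless all $\delta_k$ are zero. The equations $\delta_k=0$ form a triangular system with unit diagonal, so $n_h=1$ for all~$h$.
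\end{proof}

\subsection{Correctness}

\begin{lemma}
\label{lem:U}
The jobs of Table~\ref{tab:U} have a $(K,p)$-schedule with $\sum w_jU_j\le\Gamma$ if and only if the \WS{} instance has a solution.
\end{lemma}

\begin{proof}
Choose one job from each pair. Let $u_h=a_h$ if $x_h$ is chosen, and $u_h=0$ otherwise. The jobs that are not chosen have total weight
\begin{equation}
\label{eq:costU}
M\sum_{h>K}\gamma_h+\sum_h\lambda_hu_h=\Gamma+\sum_{h\in Z}\bigl(W_h(u)-b_h\bigr).
\end{equation}
The remaining jobs are the starters and $N$ jobs with due dates $e=\tau+u$. Since $L<\Delta/2$, the vector $e$ is increasing, with $e_1\ge t_0$ and $e_K\le t_0+p$. By Lemma~\ref{lem:layout}, these jobs can all be early if and only if $W_h(u)\ge b_h$ for every window~$h$. For untested windows this always holds, as $u\ge0$.

So a solution~$u$ gives a schedule of cost at most~$\Gamma$. Conversely, by Lemma~\ref{lem:one}, the early jobs of a schedule of cost at most $\Gamma$ define such a choice. Then all terms of the last sum in~\eqref{eq:costU} are nonnegative and their total is at most zero. Hence $u$ is a solution.
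\end{proof}

All numbers in the construction are polynomial in the unary size of the \WS{} instance, and $K\le p$. Lemmas~\ref{lem:pad}, \ref{lem:ws} and~\ref{lem:U} therefore prove Theorem~\ref{thm:main} for $\sum w_jU_j$.

\section{Total Weighted Tardiness}
\label{sec:T}

Again fix an instance of \WS. The gadget that restricts a value to $\{0,a_h\}$ will need two adjacent entries whose sum is known in advance. We first enlarge the array to provide them.

\subsection{Blocks}

Replace each entry~$h$ by a $3\times3$ \emph{block}. The new array has $\hat K=3K$ columns and $\hat N=9N$ entries. It is again indexed row by row, and its windows have length~$\hat K$. We write $\hat W_g$ for their sums, and $h[r,c]$ for the index of the entry in row~$r$ and column~$c$ of block~$h$. The \emph{expansion} of a vector~$u$ is the array whose block~$h$ is
\[
\begin{pmatrix} u_h&0&0\\ u_h&-u_h&u_h\\ 0&0&u_h\end{pmatrix}.
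\]
The four entries shown as $0$ are \emph{pinned}. The entries $h[1,1]$, $h[2,1]$ and $h[3,3]$ are \emph{free}. The entries $h[2,2]$ and $h[2,3]$ form the \emph{switch} of~$h$. The set $\hat Z$ of tested windows and the targets $\hat b$ are as follows.
\begin{itemize}
\item For each $h\in Z$, window $h[1,3]$ has target $b_h$.
\item For each $h\in[N]$, the windows $h[2,1]$, $h[2,3]$, $h[3,2]$ and $h[3,3]$ have target $b_{iK}$, where $i$ is the row of~$h$ in the original array.
\end{itemize}
Every full row of the new array is a tested window with a nonnegative target. For the untested windows we set $\hat b_g=-\sum_h a_h$.

\begin{lemma}
\label{lem:blocks}
\begin{itemize}
\item[(a)] The expansion $v$ of a solution satisfies $\hat W_g(v)\ge\hat b_g$ for all windows~$g$, with equality for $g\in\hat Z$.
\item[(b)] Let $v$ be zero on the pinned entries, let $v_{h[2,2]}\in\{0,-a_h\}$ for all~$h$, and let $\hat W_g(v)=\hat b_g$ for all $g\in\hat Z$. Then $v$ is the expansion of a solution.
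\end{itemize}
\end{lemma}

\begin{proof}
In the expansion of any vector~$u$, each row of block~$h$ has sum~$u_h$. Hence window $h[1,3]$ has sum $W_h(u)$, for $h\ge K$. If $h$ lies in row~$i$, then each of the windows $h[2,1]$, $h[2,3]$, $h[3,2]$ and $h[3,3]$ collects a total of $u_{h'}$ from every block $h'$ of that row, so it has sum $W_{iK}(u)$. For a solution~$u$, the only negative entries are the $-u_h$. This proves~(a).

For~(b), fix a block~$h$ in row~$i$ and write $v_{rc}$ for $v_{h[r,c]}$. The windows $h[2,1]-1$ and $h[3,1]-1$ are also tested with target $b_{iK}$, even when $h$ is the first block of its row. Subtracting consecutive tested windows and using~\eqref{eq:diff}, we obtain
\[
v_{21}=v_{11},\qquad v_{22}+v_{23}=v_{12}+v_{13},\qquad v_{31}+v_{32}=v_{21}+v_{22},\qquad v_{33}=v_{23}.
\]
So $v$ is the expansion of the vector $u$ given by $u_h=-v_{h[2,2]}\in\{0,a_h\}$. The tested windows $h[1,3]$ show that $u$ is a solution.
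\end{proof}

\subsection{Switch gadget}

We use $\hat K$ machines. Define $z$ from $\hat b$ as in Section~\ref{sec:layout}, and let
\[
L=\max_g|z_g|+\max_h a_h+1,\qquad D_h=2L+z_{h[2,3]}-z_{h[2,2]}+a_h .
\]
Note that $D_h>a_h$. Give each window a \emph{multiplier}: $y_g=D_h$ if $g=h[3,2]$, $y_g=L$ for all other $g\in\hat Z$, and $y_g=0$ for all remaining integers~$g$. Let $\lambda_g=y_g+\dots+y_{g+\hat K-1}$ be the total multiplier of the windows that contain entry~$g$. Then $\lambda_g\ge L$, because the row of $g$ is a tested window with multiplier~$L$. Every vector $v$ satisfies
\begin{equation}
\label{eq:dual}
\sum_g\lambda_gv_g=\sum_{g\in\hat Z}y_g\hat W_g(v).
\end{equation}
From $\lambda_{g+1}-\lambda_g=y_{g+\hat K}-y_g$ we also get
\begin{equation}
\label{eq:lambda}
\lambda_{h[1,3]}=\lambda_{h[1,2]},\qquad \lambda_{h[2,3]}=\lambda_{h[2,2]}+D_h,\qquad \lambda_{h[3,3]}=\lambda_{h[3,2]}-D_h .
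\end{equation}
Put $\omega_h=\lambda_{h[2,3]}$, and define the budget and the spacing by
\[
\Gamma=\sum_{g\in\hat Z}y_g\hat b_g+\sum_h\omega_hD_h,\qquad \Delta=2(\hat K+1)\Gamma+6L .
\]

Define $p$, $t_0$ and $\tau$ by~\eqref{eq:tau}, with $\hat K$ in place of~$K$. Then modify $\tau$: increase it by $\Delta/2-L$ in the second column of every block, and decrease it by the same amount in the third column. Each window has equally many entries of both kinds, so~\eqref{eq:nominal} still holds. Each row of a block now splits into two \emph{clusters}, namely its first entry and its last two entries. Within a cluster, $\tau_{g+1}-\tau_g=2L+z_{g+1}-z_g>0$. Between consecutive clusters, $\tau_{g+1}-\tau_g\ge\frac32\Delta-3L\ge\Delta$. In particular,
\begin{equation}
\label{eq:gap}
\tau_{h[2,3]}-\tau_{h[2,2]}=D_h-a_h .
\end{equation}
Besides the starters, there is one job for each entry, as listed in Table~\ref{tab:T}. All due dates are at least~$t_0$.

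\begin{table}[ht]
\centering
\begin{tabular}{l|c|c}
Job & Due date & Weight\\ \hline
$\hat K$ starters & $t_0$ & $\Gamma+1$\\
job of a pinned entry $g$ & $\tau_g$ & $2\lambda_g$\\
job of a free entry $g$ & $\tau_g$ & $\lambda_g$\\
job $x_h$ of entry $h[2,2]$ & $\tau_{h[2,2]}-a_h$ & $\omega_h$\\
job $\bar x_h$ of entry $h[2,3]$ & $\tau_{h[2,2]}$ & $\omega_h+a_h$
\end{tabular}
\caption{The instance for $\sum w_jT_j$.}
\label{tab:T}
\end{table}

The two jobs of a switch can finish in either order. Each order favors one of the two permitted values of entry $h[2,2]$.

\begin{lemma}
\label{lem:switch}
Let $g=h[2,2]$, and suppose that $x_h$ and $\bar x_h$ complete at the times $\tau_g+\xi$ and $\tau_{g+1}+\eta$, in either order. Then their weighted tardiness is at least
\[
\lambda_g\xi+\lambda_{g+1}\eta+\omega_hD_h+\min\{|\xi|,|\xi+a_h|\}+a_h\min\{0,\xi+\eta\}.
\]
If $(\xi,\eta)$ is $(0,0)$ or $(-a_h,a_h)$, then one of the two orders costs exactly $\lambda_g\xi+\lambda_{g+1}\eta+\omega_hD_h$.
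\end{lemma}

\begin{proof}
We drop the index~$h$ and write $\lambda=\lambda_g$, so that $\lambda_{g+1}=\omega=\lambda+D$. Let $E$ be the cost of the two jobs minus $\lambda\xi+\omega\eta+\omega D$.

Suppose that $\bar x$ completes at $\tau_g+\xi$. By~\eqref{eq:gap}, the cost is $(\omega+a)\xi^++\omega(D+\eta)^+$. Hence
\[
E\ge(\omega+a)\xi^+-\lambda\xi\ge|\xi|,
\]
and $E=0$ at $(\xi,\eta)=(0,0)$.

Suppose instead that $x$ completes at $\tau_g+\xi$. The cost is $\omega(\xi+a)^++(\omega+a)(D-a+\eta)^+$. Using $\omega=\lambda+D$, and then $\omega-(\lambda+a)=D-a\ge1$, we get
\[
E\ge\omega(\xi+a)^+-(\lambda+a)(\xi+a)+a(\xi+\eta)\ge|\xi+a|+a(\xi+\eta),
\]
and $E=0$ at $(\xi,\eta)=(-a,a)$.
\end{proof}

\subsection{Correctness}

\begin{lemma}
\label{lem:T}
The jobs of Table~\ref{tab:T} have a $(\hat K,p)$-schedule with $\sum w_jT_j\le\Gamma$ if and only if the \WS{} instance has a solution.
\end{lemma}

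\begin{proof}
Let $v$ be the expansion of a solution, and let $e=\tau+v$. All entries of $v$ have absolute value less than~$L$, and $v$ is nondecreasing within each cluster. So $e$ is increasing, with $e_1\ge t_0$ and $e_{\hat K}\le t_0+p$. By Lemmas~\ref{lem:layout} and~\ref{lem:blocks}(a), the deadlines $e_g$ can be met while the starters are early. Give deadline $e_g$ to the job of entry~$g$, except that each switch uses the order provided by Lemma~\ref{lem:switch}. The cost is at most $\sum_g\lambda_gv_g+\sum_h\omega_hD_h$, which equals $\Gamma$ by~\eqref{eq:dual}.

Conversely, take a schedule of cost at most~$\Gamma$. The starters are early. We regard every completion time below $t_0$ as being equal to $t_0$, which changes no tardiness. Let $e_1\le\dots\le e_{\hat N}$ be the completion times of the other jobs, and let $v=e-\tau$. By Lemma~\ref{lem:layout}, every window has nonnegative \emph{slack} $\delta_g=\hat W_g(v)-\hat b_g$.

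We first show that jobs stay in their clusters. The jobs of the entries $1,\dots,g$ have due dates at most $\tau_g$ and tardiness at most~$\Gamma$, so they complete by time $\tau_g+\Gamma$. Thus $v_g\le\Gamma$ for all~$g$. Every row of $v$ has a nonnegative sum, so $v_g\ge-\hat K\Gamma$ for all~$g$. If $g$ and $g+1$ lie in different clusters, then
\[
\tau_g+\Gamma<\tau_{g+1}-\hat K\Gamma\le e_{g+1}.
\]
The jobs of the entries $1,\dots,g$ are therefore the first $g$ of these jobs to complete. It follows that the jobs of each cluster complete at the times $e_g$ of that cluster, in some order.

Consider a cluster $\{g,g+1\}$ that is not a switch. The job of~$g$ has the smaller due date and, by~\eqref{eq:lambda}, a weight that is at least as large. So its cost function minus that of the other job is nondecreasing in time, and the cheaper order gives it the earlier time~$e_g$. For a lower bound on the cost we may thus charge $\lambda_gv_g^+\ge\lambda_gv_g$ to each free entry, and $2\lambda_gv_g^+\ge\lambda_gv_g+L|v_g|$ to each pinned entry.

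For the switch of~$h$, the windows $h[2,1]$ and $h[2,3]$ have the same target. By~\eqref{eq:diff},
\[
v_{h[2,2]}+v_{h[2,3]}=\delta_{h[2,3]}-\delta_{h[2,1]}+v_{h[1,2]}+v_{h[1,3]}\ge-\bigl(\delta_{h[2,1]}+|v_{h[1,2]}|+|v_{h[1,3]}|\bigr).
\]
We add up all charges, apply Lemma~\ref{lem:switch} to the switches, and use~\eqref{eq:dual}. This gives
\begin{align*}
\sum_j w_jT_j\ \ge\ \Gamma&+\sum_{g\in\hat Z}y_g\delta_g+L\sum_{g\text{ pinned}}|v_g|+\sum_h\min\{|v_{h[2,2]}|,\ |v_{h[2,2]}+a_h|\}\\
&-\sum_h a_h\bigl(\delta_{h[2,1]}+|v_{h[1,2]}|+|v_{h[1,3]}|\bigr).
\end{align*}
Since $y_{h[2,1]}=L>a_h$, each tested slack, each pinned $|v_g|$ and each of the minima has a positive net coefficient. These quantities are nonnegative and the cost is at most~$\Gamma$, so all of them vanish. By Lemma~\ref{lem:blocks}(b), $v$ is the expansion of a solution.
\end{proof}

The quantities $L$, $D_h$, $\lambda_g$, $\Gamma$ and $\Delta$ were defined in this order, and each is polynomial in the unary size of the \WS{} instance. Lemmas~\ref{lem:pad}, \ref{lem:ws} and~\ref{lem:T} complete the proof of Theorem~\ref{thm:main}.

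\section{Release Dates}
\label{sec:release}

Both reductions in this section start from an instance $s_1,\dots,s_n$ of \TP{} and produce instances with $m=p$ directly. Sections~\ref{sec:tracks} to~\ref{sec:corrT} treat total tardiness, and Section~\ref{sec:wC} treats weighted completion time.

\subsection{Item and bin gadgets}
\label{sec:tracks}

Let $\ell_i=(q+3)s_i$ and $\ell=\max_i\ell_i$. Put $m=p=4\ell(n(q+1)+1)$ and $H=(2n+4)p$. For $i\in[n]$ and $0\le k\le q$, define the \emph{site}
\[
x_{i,k}=(2i+1)p+4\ell\bigl((i-1)(q+1)+k+1\bigr).
\]
Modulo~$p$, the sites are at distance at least $4\ell$ from each other and from~$0$. For $i\in[n]$ and $k\in[q]$, let
\[
S_i=(x_{i,0},\,x_{i,0}+\ell_i],\qquad P_{i,k}=(x_{i,k},\,x_{i,k}+(k+2)s_i],\qquad Q_{i,k}=(x_{i,k}+(k+2)s_i,\,x_{i,k}+\ell_i].
\]
These intervals are disjoint, and those with index~$i$ lie in $((2i+1)p,(2i+2)p]$. The interval $S_i$ will be overloaded by one job. Moving a job from $S_i$ to $P_{i,k}\cup Q_{i,k}$ will correspond to putting item~$i$ into the $k$th set.

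The \emph{span} of a job is $(r_j,d_j]$. A job is \emph{tight} if its span has length~$p$. The \emph{track} $\langle\alpha,\beta\rangle$ consists of tight jobs with due dates $\alpha,\alpha-p,\dots$, as long as their release dates are nonnegative, and tight jobs with release dates $\beta,\beta+p,\dots$, as long as these are below~$H$. Their spans cover each slot of $(p,H]$ once, except that $(\alpha,\beta]$ is uncovered if $\alpha<\beta$, and $(\beta,\alpha]$ is covered twice if $\beta<\alpha$. The instance consists of the following jobs.
\begin{enumerate}
\item For each $i\in[n]$, take $q^2+1$ tracks $\langle x_{i,0}+\ell_i,\,x_{i,0}\rangle$.
\item For each $i\in[n]$ and $k\in[q]$, take $k$ tracks $\langle x_{i,k},\,x_{i,k}+\ell_i\rangle$. Their jobs with due date $x_{i,k}$ are the \emph{$(i,k)$-selectors}.
\item For each $i\in[n]$ and $k\in[q]$, take $q$ \emph{helpers} with due date $d=x_{i,k}+(k+2)s_i$ and release date $r=d-p-\ell_i$. Take also $q$ tracks $\langle r,\,x_{i,k}+\ell_i\rangle$.
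\item Take $q$ tracks $\langle0,2p\rangle$, and add tracks $\langle0,0\rangle$ until there are $m$ tracks in total.
\item For each $k\in[q]$, take one job, \emph{collector}~$k$, with due date~$H$ and release date $2p-f_k$, where
\[
f_k=p+(k+2)B-\sum_{i}\sum_{k'\in[q]}|Q_{i,k'}|-\sum_i\sum_{k'\ge k}|P_{i,k'}| .
\]
\end{enumerate}
Step~4 is possible because there are at most $n(3q^2+1)+q\le m$ other tracks. We have $0\le f_k\le p$, because the subtracted terms total at most $nq\ell\le p$ and at least $\sum_i|P_{i,k}|=(k+2)qB$. The span of a selector or helper of item~$i$ contains $S_i$ and meets no other $S_{i'}$. The span of any tight job meets at most one of the intervals~$S_i$.

The \emph{default set} of a tight job is its span. The default set of a helper of item~$i$ is its span without~$S_i$. If all these jobs use their default sets and the collectors are ignored, then the loads are
\begin{equation}
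\label{eq:loads}
\begin{array}{c|c|c|c|c|c}
(0,2p] & S_i & P_{i,k} & Q_{i,k} & \text{rest of }(2p,H] & \text{after }H\\ \hline
\le m-q & m+1 & m-k & m-k-q & m & \le m
\end{array}
\end{equation}
Here the load of $S_i$ arises from the $q^2+1$ tracks that cover it twice and the $q^2$ helpers that skip it.

\subsection{Prices}

Let $\varepsilon=1/(q+3)$, so that $\varepsilon\ell_i=s_i$. Define the \emph{price} of slot~$t$ by
\[
\pi(t)=\begin{cases}
1+\varepsilon & \text{if $t$ lies in some } S_i,\\
1/(k+2) & \text{if $t$ lies in some } P_{i,k},\\
0 & \text{if $t$ lies in some $Q_{i,k}$ or outside }(2p,H],\\
1/2 & \text{otherwise.}
\end{cases}
\]
For a set $A$ of $p$ slots after~$r_j$, let $\val_j(A)=(\max A-d_j)^++\sum_{t\in A}\pi(t)$. We call $A$ \emph{cheapest} for job~$j$ if it minimizes $\val_j$.

\begin{lemma}
\label{lem:after}
Consider a tight job with due date~$d$ that is not a selector and whose span meets some~$S_i$. Then every slot of $(d,d+\ell]$ has price at least $1/2$.
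\end{lemma}

\begin{proof}
We have $3p<d<(2n+3)p$, so $(d,d+\ell]\subseteq(2p,H]$. A slot of price below $1/2$ would thus lie in some $P_{i',k}\cup Q_{i',k}$, which gives $|d-x_{i',k}|<\ell$. Modulo~$p$, the due dates of a track from steps 1--3 are within $\ell$ of the site that defines it, and those of a track from step~4 are~$0$. So the job belongs to a track of the site $x_{i',k}$. In these tracks, every job other than a selector has its due date at distance at least $p$ from $x_{i',k}$, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:cheapest}
The cheapest sets are exactly the following.
\begin{itemize}
\item[(a)] For a helper, or for a tight job that is not a selector: its default set.
\item[(b)] For an $(i,k)$-selector: its default set, and the \emph{shifted set} obtained from it by replacing $S_i$ with $P_{i,k}\cup Q_{i,k}$.
\item[(c)] For collector~$k$: the sets that consist of all slots of its span with price below $1/(k+2)$, and all but $(k+2)B$ slots of $\bigcup_iP_{i,k}$.
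\end{itemize}
\end{lemma}

\begin{proof}
By the choice of $f_k$, the span of collector~$k$ has exactly $p+(k+2)B$ slots of price at most $1/(k+2)$. So the sets in~(c) are the cheapest ones within its span. A set with $\kappa\ge1$ slots after~$H$ has tardiness at least~$\kappa$, and these slots can be replaced by slots of the span with total price at most $\kappa/3$. This proves~(c).

All default slots of a helper have price at most $1/2$. Any other slot that it uses either lies in $S_i$ or adds at least one unit of tardiness. So its default set is the only cheapest set.

Now consider a tight job with due date~$d$ and default set~$A^0$, and let $A\ne A^0$. Then $A$ has $\kappa\ge1$ slots after~$d$, and its tardiness is $T\ge\kappa$. If $A^0$ meets no $S_i$, then the omitted slots have total price at most $\kappa/2$, and $A$ is not cheapest. Suppose that $A^0$ meets~$S_i$. The omitted slots have total price at most $\kappa+\varepsilon\min\{\kappa,\ell_i\}$. A slot $t\in(d,d+T]$ contributes $1+\pi(t)$ to $\val(A)$ if it is in~$A$, and $1$ otherwise. Therefore
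\begin{equation}
\label{eq:gain}
\val(A)-\val(A^0)\ \ge\ \sum_{t\in(d,d+T]}\min\{\pi(t),1\}-\varepsilon\min\{\kappa,\ell_i\}.
\end{equation}
If the job is not a selector, then by Lemma~\ref{lem:after} the right side is at least $(\frac12-\varepsilon)\min\{\kappa,\ell_i\}>0$. This proves~(a).

For an $(i,k)$-selector, the due date is followed by $P_{i,k}$, of total price~$s_i$, then by $Q_{i,k}$, and then by a slot of price~$1/2$. If $T>\ell_i$, the right side of~\eqref{eq:gain} is at least $s_i+\frac12-s_i>0$. If $\kappa<\ell_i$, it is at least $\min\{\kappa/(k+2),s_i\}-\varepsilon\kappa>0$. In the remaining case $\kappa=T=\ell_i$, so $A\setminus A^0=P_{i,k}\cup Q_{i,k}$. These slots contribute $\ell_i+s_i$ to the value. The omitted slots have total price at most $(1+\varepsilon)\ell_i=\ell_i+s_i$, with equality exactly when they form~$S_i$. This proves~(b).
\end{proof}

\subsection{Correctness}
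\label{sec:corrT}

\begin{lemma}
\label{lem:rT}
The jobs of Section~\ref{sec:tracks} have an $(m,m)$-schedule with $\sum T_j\le\sum_i\ell_i$ if and only if the \TP{} instance is a yes-instance.
\end{lemma}

\begin{proof}
Suppose that a partition puts item~$i$ into set~$k(i)$. For each~$i$, one $(i,k(i))$-selector uses its shifted set. Collector~$k$ uses the set from Lemma~\ref{lem:cheapest}(c) that omits the intervals $P_{i,k}$ with $k(i)=k$, whose total length is $(k+2)B$. All other jobs use their default sets. We compare the loads with~\eqref{eq:loads}. The load of $S_i$ drops to~$m$. The interval $P_{i,k}$ receives the collectors $1,\dots,k-1$, and either collector~$k$ or a selector. The interval $Q_{i,k}$ receives $q$ collectors and at most one selector, and $(0,2p]$ receives at most $q$ collectors. So all loads are at most~$m$. Only the shifted selectors are tardy, and the total tardiness is $\sum_i\ell_i$.

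Conversely, let $\val_j^*$ be the value of a cheapest set of job~$j$. Every schedule $(A_j)$ satisfies
\begin{equation}
\label{eq:lagrange}
\sum_jT_j=\sum_j\val_j(A_j)-\sum_t\pi(t)\,\mathrm{load}(t)\ \ge\ \sum_j\val_j^*-m\sum_t\pi(t).
\end{equation}
We evaluate the right side with Lemma~\ref{lem:cheapest}. The jobs other than the collectors together pay $\pi(t)$ times the load given in~\eqref{eq:loads} for each slot~$t$. Collector~$k$ pays the total price of all $P_{i,k'}$ with $k'\ge k$, minus~$B$. Apart from these $q$ deductions, each slot of an interval $S_i$ is thus paid for $m+1$ times, and each other slot of positive price is paid for $m$ times. So the right side of~\eqref{eq:lagrange} equals $\sum_i(1+\varepsilon)\ell_i-qB=\sum_i\ell_i$.

A schedule within the budget therefore satisfies~\eqref{eq:lagrange} with equality. So every job uses a cheapest set, and every slot of positive price has load~$m$. The load of $S_i$ shows that exactly one selector of item~$i$ is shifted. Let it be an $(i,k(i))$-selector. The default sets and the collectors $1,\dots,k-1$ put load $m-1$ on each slot of $P_{i,k}$, and the collectors after~$k$ do not use it. Hence collector~$k$ omits all of $P_{i,k}$ if $k(i)=k$, and none of it otherwise. By Lemma~\ref{lem:cheapest}(c), we get $\sum_{i:\,k(i)=k}(k+2)s_i=(k+2)B$ for every~$k$. This is the required partition.
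\end{proof}

\subsection{Weighted completion time}
\label{sec:wC}

Let $m=p=qB$, and let
\[
\Gamma_0=q\sum_{t=p+1}^{p+B}t+\sum_i\binom{s_i}{2}.
\]
For each $i\in[n]$, create an \emph{item job} with release date $s_i$ and weight~$s_i$. Add $p-q$ \emph{blockers} with release date~$p$ and weight $\Gamma_0+1$. The budget is $\Gamma=\Gamma_0+2p(p-q)(\Gamma_0+1)$.

\begin{lemma}
\label{lem:rC}
These jobs have an $(m,m)$-schedule with $\sum w_jC_j\le\Gamma$ if and only if the \TP{} instance is a yes-instance.
\end{lemma}

\begin{proof}
No blocker can complete before time~$2p$. So the cost is at most $\Gamma$ exactly when all blockers run in $(p,2p]$ and $\sum_is_iC_i\le\Gamma_0$. Take such a schedule, and let $F_i$ be the set of the last $s_i$ slots of item job~$i$. These slots lie after time~$p$, and each slot of $(p,p+B]$ is in at most $q$ of the sets~$F_i$. Since $\sum_i|F_i|=qB$,
\[
q\sum_{t=p+1}^{p+B}t\ \le\ \sum_i\sum_{t\in F_i}t\ \le\ \sum_i\left(s_iC_i-\binom{s_i}{2}\right).
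\]
By the choice of $\Gamma_0$, both inequalities are tight. Thus each $F_i$ is an interval, and these intervals lie in $(p,p+B]$ and cover each of its slots exactly $q$ times. Interval graphs are perfect, so the intervals split into $q$ families of disjoint intervals. Each family must have total length~$B$.

Conversely, given a partition, run item job~$i$ in $(s_i,p]$, which is possible as $n\le m$. Then run the remaining parts of the jobs of each set one after another in $(p,p+B]$, and run the blockers in $(p,2p]$. Both inequalities above are tight, so the cost is~$\Gamma$.
\end{proof}

In both constructions, the number of jobs and all numerical data are polynomial in $n$ and~$B$. Theorem~\ref{thm:release} now follows from Theorem~\ref{thm:3p} and Lemmas~\ref{lem:rT} and~\ref{lem:rC}.

\section{Conclusions}

For independent jobs and an arbitrary number of machines, each standard objective of the unit-time open shop is now known to be either polynomial or NP-hard. All our reductions need many machines, and they leave the following questions unanswered.
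\begin{itemize}
\item For fixed~$m$, the weighted number of tardy jobs can be minimized in polynomial time~\cite{Bap03,BJTW93}. Is this also true for the total weighted tardiness, even for $m=2$?
\item The reduction of Section~\ref{sec:T} uses many different weights, while the case of a single weight is polynomial~\cite{LB88}. What is the complexity of \OS{\sum w_jT_j} with a constant number of different weights?
\item Theorem~\ref{thm:main} excludes an FPTAS for \OS{\sum w_jT_j} unless P${}={}$NP. Does the problem have a PTAS?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Bap03} P.~Baptiste. On minimizing the weighted number of late jobs in unit execution time open-shops. \emph{European Journal of Operational Research} 149, 2003.

\bibitem{BBCDKS07} P.~Baptiste, P.~Brucker, M.~Chrobak, C.~D\"urr, S.~A. Kravchenko, and F.~Sourd. The complexity of mean flow time scheduling problems with release times. \emph{Journal of Scheduling} 10, 2007. arXiv:cs/0605078.

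\bibitem{BBKT04} P.~Baptiste, P.~Brucker, S.~Knust, and V.~G. Timkovsky. Ten notes on equal-processing-time scheduling. \emph{4OR} 2:111--127, 2004.

\bibitem{BJJ93} P.~Brucker, B.~Jurisch, and M.~Jurisch. Open shop problems with unit time operations. \emph{Zeitschrift f\"ur Operations Research} 37:59--73, 1993.

\bibitem{BJTW93} P.~Brucker, B.~Jurisch, T.~Tautenhahn, and F.~Werner. Scheduling unit time open shops to minimize the weighted number of late jobs. \emph{Operations Research Letters} 14, 1993.

\bibitem{BK} P.~Brucker and S.~Knust. Complexity results for scheduling problems. Online tables, Universit\"at Osnabr\"uck.

\bibitem{BK99} P.~Brucker and S.~A. Kravchenko. Preemption can make parallel machine scheduling problems hard. Osnabr\"ucker Schriften zur Mathematik, Reihe~P, 1999.

\bibitem{GW95} G.~Galambos and G.~J. Woeginger. Minimizing the weighted number of late jobs in UET open shops. \emph{Zeitschrift f\"ur Operations Research} 41, 1995.

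\bibitem{GS76} T.~Gonzalez and S.~Sahni. Open shop scheduling to minimize finish time. \emph{Journal of the ACM} 23, 1976.

\bibitem{GLLR79} R.~L. Graham, E.~L. Lawler, J.~K. Lenstra, and A.~H.~G. Rinnooy Kan. Optimization and approximation in deterministic sequencing and scheduling: a survey. \emph{Annals of Discrete Mathematics} 5, 1979.

\bibitem{HH24} K.~Heeger and D.~Hermelin. Minimizing the weighted number of tardy jobs is W[1]-hard. arXiv:2401.01740, 2024.

\bibitem{Horn74} W.~A. Horn. Some simple scheduling algorithms. \emph{Naval Research Logistics Quarterly} 21, 1974.

\bibitem{HWW08} H.~Hulett, T.~G. Will, and G.~J. Woeginger. Multigraph realizations of degree sequences: maximization is easy, minimization is hard. \emph{Operations Research Letters} 36, 2008.

\bibitem{Kra00} S.~A. Kravchenko. On the complexity of minimizing the number of late jobs in unit time open shop. \emph{Discrete Applied Mathematics} 100, 2000.

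\bibitem{KW11} S.~A. Kravchenko and F.~Werner. Parallel machine problems with equal processing times: a survey. \emph{Journal of Scheduling} 14, 2011.

\bibitem{KW12} S.~A. Kravchenko and F.~Werner. Minimizing total tardiness on parallel machines with preemptions. \emph{Journal of Scheduling} 15, 2012. Erratum in volume 16, 2013.

\bibitem{LY90} J.~Y.-T. Leung and G.~H. Young. Preemptive scheduling to minimize mean weighted flow time. \emph{Information Processing Letters} 34, 1990.

\bibitem{LB88} C.~Y. Liu and R.~L. Bulfin. Scheduling open shops with unit execution times to minimize functions of due dates. \emph{Operations Research} 36, 1988.

\end{thebibliography}

\end{document}
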